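# Fake little cubes operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge3$ we classify the $\infty$-operads all of whose arity truncations are equivalent to those of the little cubes operad $E_n$. If $n\not\equiv3\pmod 4$, the only one is $E_n$. If $n\equiv 3\pmod 4$, they are classified by $(\widehat{\mathbb Z}/\mathbb Z)/\pm1$. Consequently the equation $P\otimes E_1\simeq E_4$ for the Boardman–Vogt tensor product has continuum many inequivalent solutions. We also show that $B\mathrm{Aut}(E_n)$ has uncountable homotopy groups for every $n\ge5$, answering a question of Kupers.

## 1. Introduction

Barwick [B] gave $E_n$ a combinatorial universal property. In his description the Dunn–Lurie additivity theorem $E_m\otimes E_n\simeq E_{m+n}$ [D, HA] comes from a wreath product, and $E_n$ is filtered by arity. This suggests two questions. Is $E_n$ determined by its finite-arity stages? Can a factor be cancelled in the additivity theorem? We answer the first for all $n\ge3$ and deduce that the answer to the second is no.

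"Operad" means $\infty$-operad. An operad is *reduced* if it has one colour and $P(0)\simeq P(1)\simeq *$. Its truncation $P_{\le k}$ records the operations of arity at most $k$, with all compositions, symmetries and coherences. We say that a reduced operad $P$ *has the truncations of $E_n$* if $P_{\le k}\simeq (E_n)_{\le k}$ for every $k$.

**Theorem A.** *Let $n\ge3$. If $n\not\equiv3\pmod4$, every operad with the truncations of $E_n$ is equivalent to $E_n$. If $n\equiv3\pmod 4$, the equivalence classes of such operads are in bijection with $(\widehat{\mathbb Z}/\mathbb Z)/\pm1$, with $E_n$ corresponding to $0$.*

**Theorem B.** *Let $n\ge 3$. If $P$ and $P'$ have the truncations of $E_n$, then $P\otimes E_1\simeq E_{n+1}$ and $P\otimes P'\simeq E_{2n}$. In particular, each of the equations*
$$P\otimes E_1\simeq E_4,\qquad P\otimes P\simeq E_6$$
*has at least $2^{\aleph_0}$ pairwise inequivalent reduced solutions.*

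Let $\mathrm{SAut}$ denote the automorphisms acting trivially on $\pi_{n-1}E_n(2)=\mathbb Z$, and put $Y_k=B\mathrm{SAut}((E_n)_{\le k})$ for $k\ge2$.

**Theorem C.** *For $n\ge3$ and $0\le j\le n-2$,*
$$\lim{}^1_k\ \pi_{j+1}Y_k\cong\begin{cases}\widehat{\mathbb Z}/\mathbb Z& n+j\equiv3\pmod 4,\\ 0&\text{otherwise.}\end{cases}$$
*For $j=0$ this is a bijection of pointed sets.*

For $j\geq1$ this group is the kernel of $\pi_jB\mathrm{SAut}(E_n)\to\lim_k\pi_jY_k$. Hence $B\mathrm{Aut}(E_n)$ has an uncountable homotopy group for every $n\ge5$. For $n=6,10,14,\dots$, the operad $E_n$ has continuum many homotopy classes of automorphisms that are homotopic to the identity on every truncation.

**Previous results.** Horel [H] proved $\mathrm{Aut}(E_2)\simeq O(2)$. Horel, Krannich and Kupers [HKK] proved that every endomorphism of $E_n$ is invertible. Fresse, Turchin and Willwacher [FTW, FW2] computed the automorphisms of the rationalization $E_n^{\mathbb Q}$ in terms of graph homology. Krannich and Kupers [KK] proved a dichotomy: either the homotopy groups of $\mathrm{Aut}(E_n)$ agree rationally with those of $\mathrm{Aut}(E_n^{\mathbb Q})$, or some of them are uncountable. Kupers [K, Question 4.7] asks whether any are uncountable, and whether the tower $(Y_k)$ has Mittag-Leffler homotopy groups.

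Theorem C answers both questions for all $n\ge5$, and the second also for $n=3$. We do not compute the groups $\lim_k\pi_jY_k$.

**Method.** To a family of truncated $E_n$-operads over $B$ we attach an Euler class on an approximation to $B\times BS^1$. It detects the rational automorphisms given by loop graphs (§4). Freeness of cyclic group actions on configuration spaces forces its $K$-theory version to be $p$-adically small at all $p$-power roots of unity (§3, §5). So only increasingly divisible multiples of a loop class are realized integrally as the arity grows.

Freeness of cyclic actions is also the key to the theorem of [HKK]. The passage from $\lim^1$ to Theorem A follows Wilkerson's classification of spaces with the same Postnikov stages [Wi].

Throughout, $n\ge3$.

## 2. Truncations and rationalization

We use the following known results.

**(I1)** [DL, GW]. Reduced operads are the presheaves of spaces on the category of closed trees which are contractible on linear trees and take each tree to the product of the values on its corollas. Truncation is restriction to trees whose vertices have at most $k$ inputs. Thus a reduced operad is the same as a coherent sequence of truncated ones.

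On coloured unital operads, truncation has fully faithful left and right adjoints $L_k$ and $R_k$. An operad lies in the image of $R_k$ exactly when
$$\mathrm{Mul}(x_1,\dots,x_r;y)\xrightarrow{\ \simeq\ }\lim_{T\subsetneq\{1,\dots,r\}}\mathrm{Mul}((x_a)_{a\in T};y)\qquad\text{for all }r>k.$$
When convenient we regard a truncated operad as an operad through $L_k$.

**(I2)** [GW]. A reduced operad has natural $\Sigma_r$-maps
$$\partial_rP\to P(r)\to\lim_{T\subsetneq\{1,\dots,r\}}P(T).$$
Here $\partial_rP$ is the homotopy colimit of $\prod_vP(v)$ over the finite poset of trees with $r$ labelled leaves, at least two vertices, and at least two inputs at each vertex. Extending a map $P_{\le r-1}\to Q_{\le r-1}$ to arity $r$ is equivalent to giving a Borel equivariant map $P(r)\to Q(r)$ compatible with the given maps on the outer terms.

The Fulton–MacPherson model $FM_n$ of $E_n$ consists of compact manifolds with corners, with free $\Sigma_r$-actions. For it, $\partial_rFM_n\simeq\partial FM_n(r)$.

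**(I3)** [FW2, W]; see [KK, HKK] for the comparison of models. Put $Y^{\mathbb Q}=B\mathrm{SAut}(E_n^{\mathbb Q})$. Then $\pi_{j+1}Y^{\mathbb Q}\cong H_j(\mathrm{GC}^2_n)$ for $j\ge0$. This graph homology is the sum of

- a copy of $\mathbb Q$ in degree $n-\ell$ for each $\ell\equiv2n+1\pmod4$, spanned by the loop graph with $\ell$ edges, and
- the homology of graphs with all valences at least $3$.

A graph of the second kind with first Betti number $g\ge2$ has degree $ng-\#\text{edges}\ge(n-3)g+3\geq 2n-3$. Hence, for $0\le j\le n-2$,
$$\pi_{j+1}Y^{\mathbb Q}\cong\mathbb Q\ \text{ if } n+j\equiv3\ (\mathrm{mod}\ 4),\qquad \pi_{j+1}Y^{\mathbb Q}=0\ \text{ otherwise.}\tag{1}$$
An automorphism of degree $-1$ on $E_n(2)$ acts on the loop classes by $-1$.

Put $Y_k^{\mathbb Q}=B\mathrm{SAut}((E_n^{\mathbb Q})_{\le k})$. The components of truncated mapping spaces are treated in [KK]. We also need the group of components, so we adapt the classical Postnikov argument (compare [DZ]).

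**Proposition 2.1.** *The space $Y_k$ is nilpotent with finitely generated homotopy groups, and $Y_k\to Y_k^{\mathbb Q}$ is a rationalization.*

*Proof.* All operads in this proof are $k$-truncated. Let $E^{[t]}$ be the aritywise $t$-th Postnikov stage of $E=E_n$.

The spaces $E(r)$ are simply connected, and $\pi_{n-1}E(r)$ is detected by the forgetful maps to $E(2)$. The split Fadell–Neuwirth fibrations give a map from a wedge of $(n-1)$-spheres to $E(r)$ that is onto on all homotopy groups. So an endomorphism of $E$ or $E^{[t]}$ which is the identity on $\pi_{n-1}$ in arity $2$ is the identity on all homotopy groups. The same holds rationally.

Let $\pi=\pi_tE$, an operad in abelian groups, and put $H^m(P;\pi)=\pi_0\mathrm{Map}(P,K(\pi,m))$. By (I2), the spectrum computing these groups has a natural finite filtration. Its $r$-th layer is the Borel cochains of $(P(r),\partial_rP)$ with coefficients in the total fibre of the cube $T\mapsto H\pi(T)$. For $P$ aritywise simply connected of finite type, this has three consequences.

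1. The groups $H^m(P;\pi)$ are finitely generated, and $H^m(P;\pi)\otimes\mathbb Q\cong H^m(P^{\mathbb Q};\pi\otimes\mathbb Q)$.
2. A group of automorphisms of $P$ acting trivially on homotopy groups acts nilpotently on $H^m(P;\pi)$. Indeed, it acts nilpotently on each homology group of each $P(r)$, hence of each $\partial_rP$. The same holds for $P^{\mathbb Q}$.
3. $H^m(E;\pi)=0$ for $m>(n+1)k$, by the Fulton–MacPherson model.

Let $Z_t$ classify the automorphisms of $E^{[t]}$ acting trivially on homotopy groups. Thus $Z_{n-2}\simeq *$. In the presheaf topos of (I1), the map $E^{[t]}\to E^{[t-1]}$ is a gerbe banded by $\pi$, and such gerbes are classified by maps to $K(\pi,t+1)$ [HTT, §7.2.2]. Therefore $Z_t$ is a component of the space of pairs $(P\in Z_{t-1},\ P\to K(\pi,t+1))$.

Let $W\to Z_{t-1}$ be the fibration whose fibre over $P$ is the zero component of $\mathrm{Map}(P,K(\pi,t+2))$. The space of pairs is the homotopy pullback $Z_{t-1}\times_WZ_{t-1}$ of the zero section with itself. By induction and (1)–(2) above, $W$ is nilpotent of finite type and its rational analogue is its rationalization. These properties pass to components of homotopy pullbacks [MP, Chapters 4–6], so they hold for $Z_t$.

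Finally, $\mathrm{Map}(E^{[t]},E^{[t]})\simeq\mathrm{Map}(E,E^{[t]})$. By the third consequence, the connectivity of $Y_k\to Z_t$ tends to infinity with $t$, and likewise rationally. ∎

## 3. An Euler class over $BS^1$

### Polygons

Let $\mathcal C$ be the category of nonempty cyclically ordered finite sets and order-preserving injections. Let $\mathcal C_k$ be the full subcategory of sets of size at most $k$. We view $\Gamma\in\mathcal C$ as the edge set of an oriented polygon, with vertex set $I_\Gamma$. An inclusion $\Gamma'\subset\Gamma$ contracts the edges outside $\Gamma'$, giving a surjection $I_\Gamma\to I_{\Gamma'}$.

It is classical that $|\mathcal C|\simeq BS^1$, with the automorphism group $C_m$ of the $m$-gon corresponding to the rotation subgroup of $S^1$ (see [I]). Let $u\in H^2(BS^1;\mathbb Z)$ be the generator.

Let $\Delta^\Gamma$ be the simplex with vertex set $\Gamma$. For odd $\ell=2i+1$, let $z\in C^{2i}(\Delta^\Gamma;\mathbb Q)$ take the value $1$ on each $\ell$-element subset listed in cyclic order. This is the combinatorial Chern cocycle of Kontsevich and Igusa [I], up to scale. It is natural in $\Gamma$.

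**Lemma 3.1.** *The cochain $z$ represents a nonzero rational multiple of $u^i$.*

*Proof.* The functor $\Gamma\mapsto C^*(\Delta^\Gamma;\mathbb Q)$ resolves the constant functor on $\mathcal C^{op}$. Its $r$-th term is coinduced from the sign representation of $C_{r+1}$, so it is injective. Its limit is $\mathbb Q$ for even $r$ and $0$ for odd $r$, and $z$ spans the limit for $r=2i$. ∎

### The construction

For a nonempty finite set $I$, let $\Pi(I)$ be the poset of partitions of $I$, with the one-block partition $\top$ as its maximum. Let $\Pi_P(I)$ be the pullback of the category of operators of $P$ along the functor sending a partition to its set of blocks. Thus, for $\lambda\le\lambda'$,
$$\mathrm{Map}_{\Pi_P(I)}(\lambda,\lambda')=\prod_{C\in\lambda'}P(\text{blocks of }\lambda\text{ in }C).$$
This category depends only on $P_{\le |I|}$.

Let $\delta$ be the presheaf of spectra on $\Pi_P(I)$ with value the sphere spectrum $\mathbb S$ at $\top$ and $0$ elsewhere. For a flag $f=(\lambda_0<\dots<\lambda_r=\top)$, put $P(f)=\prod_a\mathrm{Map}(\lambda_{a-1},\lambda_a)$. For any presheaf $G$, the bar resolution gives the mapping spectrum $\mathrm{map}(\delta,G)$ a natural finite filtration with layers
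$$\Sigma^{-r}\prod_{f\text{ of length }r}\mathrm{map}(\Sigma^\infty_+P(f),G(\lambda_0)).\tag{2}$$
The layer $r=0$ is the quotient $\mathrm{map}(\delta,G)\to G(\top)$.

For a pointed space $X$, let $K_X$ be the reduced operad with
$$K_X(J)=X^{\{(a,a')\in J^2\,:\,a\ne a'\}}.$$
In a composite, the $(a,a')$-coordinate is read at the vertex where the inputs $a$ and $a'$ first meet. The $\Sigma_2$-space $K_X(2)$ is coinduced from $X$, and $K_X(r)\simeq\lim_{T\subsetneq\{1,\dots,r\}}K_X(T)$ for $r\ge3$. So (I2) gives
$$\mathrm{Map}(P,K_X)\simeq\mathrm{Map}(P(2),X).\tag{3}$$

For $\lambda\in\Pi(I_\Gamma)$, let $\mathrm{cut}(\lambda)\subset\Gamma$ be the set of edges whose ends lie in different blocks. Define a presheaf of pointed spaces on $\Pi_{K_X}(I_\Gamma)$ by
$$G_\Gamma(\lambda)=\bigvee_{\mathrm{cut}(\lambda)\subset S\subset\Gamma}X^{\wedge S}.$$
A morphism $\lambda\to\lambda'$ sends the summand $S$ of $G_\Gamma(\lambda')$ to the summand $S\cup\mathrm{cut}(\lambda)$ of $G_\Gamma(\lambda)$, keeping the old coordinates. The ends of a new edge lie in different blocks of $\lambda$ and in one block of $\lambda'$. The morphism has a coordinate in $X$ for this ordered pair of blocks, and we use it as the new coordinate.

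For $\Gamma'\subset\Gamma$, the poset $\Pi(I_{\Gamma'})$ is the upward closed subset of $\Pi(I_\Gamma)$ where $\mathrm{cut}(\lambda)\subset\Gamma'$. Over it there is a map $G_\Gamma\to G_{\Gamma'}$ collapsing the summands with $S\not\subset\Gamma'$. All of this is strictly functorial in $\Gamma$ and $X$.

Given a map $P(2)\to X$, pull $G_\Gamma$ back to $\Pi_P(I_\Gamma)$ using (3), and put
$$M(\Gamma)=\mathrm{map}(\delta,\Sigma^\infty G_\Gamma).$$
This is contravariant in $\Gamma$ and $P$ and covariant in $X$. Projection to the summand $S=\varnothing$ gives a natural augmentation
$$M(\Gamma)\to\Sigma^\infty G_\Gamma(\top)\to\mathbb S.$$
For the $1$-gon, $M=\mathbb S\vee\Sigma^\infty X$.

**Lemma 3.2.** *Suppose that $P\simeq (E_n)_{\le k}$, that $X=S^{n-1}$, and that $P(2)\to X$ is an equivalence. Then $M$ inverts every morphism of $\mathcal C_k$.*

*Proof.* We omit $\Sigma^\infty$. We have $G_\Gamma=\bigwedge_{e\in\Gamma}G_e$, where $G_e(\lambda)$ is $X$ if $e$ is cut and $S^0\vee X$ otherwise. There is a cofibre sequence $X\to G_e\to S^0_e$, where $S^0_e$ has value $S^0$ if $e$ is uncut and $*$ otherwise.

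Extension by zero from an upward closed set of partitions is right adjoint to restriction, so it does not change $\mathrm{map}(\delta,-)$. For $|\Gamma|\ge2$, the fibre of $M(\Gamma)\to M(\Gamma\setminus e)$ is therefore
$$\mathrm{map}\Big(\delta,\ X\wedge\bigwedge_{e'\ne e}G_{e'}\Big).$$
Choose $e_0\ne e$ and apply the cofibre sequence to all remaining factors except $G_{e_0}$. Each resulting piece is a suspension of the extension by zero of $G_{e_0}$ from a contracted polygon. That polygon retains $e$ and $e_0$, so $e_0$ has distinct ends in it. It thus suffices to prove that $\mathrm{map}(\delta,G_{e_0})=0$ on $\Pi_P(I)$ whenever $e_0$ has distinct ends in $I$.

This is a finite spectrum, so we compute its integral homology. Let $\mathcal P=H_*(E_n;\mathbb Z)$ be the unital Poisson operad. For $T\subset I$, define a covariant functor on the graded linear category $\Pi_{\mathcal P}(I)$ by
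$$W_T(\lambda)=\bigotimes_{C\in\lambda}\mathcal P(C\cap T).$$
If $T$ is the set of ends of $e_0$, then $W_T$ is a shift of the dual of $\widetilde H_*G_{e_0}$. This is because the action pairing
$$H_*P(2)\otimes\widetilde H_*(S^0\vee X)\to\widetilde H_*X$$
is perfect. By the spectral sequence of (2), it suffices to show that $\mathrm{Tor}(H_*\delta,W_T)=0$ whenever $|T|\ge2$.

We induct on $|I\setminus T|$. If $T=I$, then $W_T$ is represented by the discrete partition, at which $\delta$ vanishes. Otherwise choose $r\notin T$. There is an exact sequence
$$0\to\bigoplus_{a\in T}W_T^{a\sim r}[n-1]\to W_{T\cup\{r\}}\to W_T\to0,$$
where $W_T^{a\sim r}$ is the part of $W_T$ supported on partitions with $a$ and $r$ in one block. The first map substitutes the bracket $[x_a,x_r]$ for $x_a$. The second inserts the unit at $r$. Exactness is dual to the fact that $H^*E_n(C\sqcup\{r\})$ is free over $H^*E_n(C)$ on $1$ and the standard classes $\omega_{ar}$, $a\in C$.

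Each $W_T^{a\sim r}$ is the extension by zero of $W_T$ from $\Pi_{\mathcal P}(I\setminus\{r\})$. This extension is exact and preserves representables and the value at $\top$, so it preserves the Tor groups. Induction applies to the first two terms and proves the claim. ∎

A *framed family* over $B$ is a map $B\to Y_k$ together with an oriented trivialization of the fibration with fibre $P(2)\simeq S^{n-1}$. By Lemma 3.2, a framed family makes $M$ a local system of spectra on $B\times|\mathcal C_k|$. Let $\xi$ be the cofibre of $M\to\mathbb S$. Its fibres are $\mathbb S^n$, as one sees at the $1$-gon. The **Euler class** of the family is the resulting map of local systems
$$\mathrm{eu}\colon\mathbb S\to\xi.$$

### Restriction to cyclic groups

Let $q$ denote the line bundle associated with the standard character of $S^1$ or of a subgroup. For $m\le k$, we may pull $\xi$ back along $S^{2t+1}/C_m\to BC_m\to|\mathcal C_k|$.

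**Lemma 3.3.** *Let $m=p^s$ with $p$ prime and $s\ge1$. There is an integer $N=N(n,m)$ with the following property. For all $k\ge m$, all $t$, and every framed family over a sphere $B$, the element $(q^{m/p}-1)^N$ annihilates the class of $\mathrm{eu}$ as a section of $KU\wedge\xi$ over $B\times S^{2t+1}/C_m$.*

*Proof.* Let $\Gamma$ be the $m$-gon, and let $Z$ be the cofibre of $M(\Gamma)\to\Sigma^\infty G_\Gamma(\top)$. The augmentation $G_\Gamma(\top)\to S^0$ has an equivariant section. Hence, over $B\times BC_m$, the Euler class factors as
$$\mathbb S\to\Sigma^\infty G_\Gamma(\top)\to Z\to\xi.$$
It suffices to annihilate the homotopy groups of the spectrum of sections of $KU\wedge Z$.

Filter $B$ by its two cells. Over each we may take $P=FM_n$. Then filter $Z$ by the layers (2) with $r\ge1$. Each layer contributes a twisted $KU$-cohomology of
$$F_r\times_{C_m}S^{2t+1},\qquad\text{where } F_r=\coprod_{f\text{ of length }r}FM_n(f).$$

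The compact $C_m$-manifold with corners $F_r$ has no fixed point. Indeed, if a flag is invariant, then $C_m$ permutes the blocks of $\lambda_{r-1}$ transitively. There are at least two blocks, so a generator induces a nontrivial permutation of them. It therefore has no fixed point on the last factor $FM_n(\lambda_{r-1})$.

Thus $F_r$ is equivalent to a finite $C_m$-CW complex whose isotropy groups $C'$ lie in $C_{m/p}$. On each $S^{2t+1}/C'$ the bundle $q^{m/p}$ is trivial. So $q^{m/p}-1$ annihilates the contribution of each orbit of cells. Take $N$ to be twice the total number of orbits of cells in all the $F_r$. ∎

## 4. The Euler class detects loop graphs

Fix $\ell=2i+1$ with $3\le\ell\le n$ and $\ell\equiv2n+1\pmod4$. Put $b=n-\ell+1$, so that $1\le b\le n-2$ and $b+2i=n$.

### The graph model

We recall Kontsevich's graph cooperad and its construction by operadic twisting. See [W, §3 and Appendix I], [TW] and [FW2].

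Let $A(J)$ be the rational span of graphs with a set $J$ of external vertices and finitely many unlabelled internal vertices. Internal vertices have valence at least $2$, every component contains an external vertex, and no edge joins a vertex to itself. Multiple edges are allowed. Edges have cohomological degree $n-1$, and internal vertices have cohomological degree $-n$. The edge from $a$ to $a'$ is written $\omega_{aa'}=(-1)^n\omega_{a'a}$. We use the following facts.

**(G1)** $A$ is a cooperad in $\mathbb Z$-graded commutative dg algebras, with $A(\varnothing)=\mathbb Q$. Each $A(J)$ is free as a graded commutative algebra, and its differential lowers the number of internal vertices. The map $A\to H^*(E_n;\mathbb Q)$ is a quasi-isomorphism. By formality [FW1], the Sullivan realization of $A$ is $E_n^{\mathbb Q}$, with $\omega_{12}$ the fundamental class of $S^{n-1}$.

**(G2)** The differential is obtained by twisting with the one-edge graph $m_0$, a Maurer–Cartan element of the graph complex. The loop graph $\gamma$ with $\ell$ edges is a nonzero cycle in that complex. It acts on $A$ by an algebra derivation and cooperad coderivation $D$, which removes $\ell-1$ internal vertices.

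Let $R$ be a commutative dg algebra and $\varepsilon\in R^b$ a cocycle with $\varepsilon^2=0$. Then $m_0+\varepsilon\gamma$ is Maurer–Cartan, and twisting with it gives the cooperad $A_R=(R\otimes A,\ d+\varepsilon D)$.

**(G3)** As always in operadic twisting, the dual operad $\mathcal G_R=\mathrm{Hom}_R(A_R,R)$ receives a map from the shifted $L_\infty$-operad. Grade homologically, and let $V$ be a line in degree $n$. This map consists of invariant elements of degree $-1$,
$$\mu_J\in\mathcal G_R(J)\otimes\mathrm{Hom}(V^{\otimes J},V)\qquad(|J|\ge2),$$
satisfying $d\mu+\mu\circ\mu=0$. They are obtained from $m_0+\varepsilon\gamma$ by making $|J|$ vertices external and the others internal. In particular, on graphs without internal vertices, $\mu$ is evaluation against $m_0+\varepsilon\gamma$.

Let $B$ be a triangulated $b$-sphere and $\varepsilon$ a polynomial $b$-form on it with integral $c\in\mathbb Q$. For a simplex $\sigma$ of $B$, let $R_\sigma=\Omega(\sigma)$ be its algebra of polynomial forms. Write $A_\sigma$ and $\mathcal G_\sigma$ for the objects above. Define a simplicial operad by
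$$P^\varepsilon_\sigma(J)=\mathrm{Hom}_{R_\sigma\text{-cdga}}\big(A_\sigma(J),\ R_\sigma\otimes\Omega(\Delta^\bullet)\big).$$
The filtration by internal vertices makes $A_\sigma(J)$ cofibrant over $R_\sigma$. Hence restriction to a face is an equivalence, and at a vertex we get $E_n^{\mathbb Q}$. The class $\omega_{12}$ orients this family, so it defines an element
$$x(c)\in\pi_bY^{\mathbb Q}.$$

This element depends only on $c$, and $x\colon\mathbb Q\to\pi_bY^{\mathbb Q}$ is a homomorphism. To see this, perform the construction universally on the $(b+1)$-skeleton of the simplicial vector space of closed $b$-forms, which is a $K(\mathbb Q,b)$. The universal form squares to zero on that skeleton, by degree if $b\ge2$ and by parity if $b=1$. Let $x_k(c)$ be the image of $x(c)$ in $\pi_bY_k^{\mathbb Q}$.

**Proposition 4.1.** *There is $\alpha\in\mathbb Q^\times$, depending only on $n$ and $\ell$, with the following property. Suppose that $k\ge\ell$ and that a framed family $P$ over $B=S^b$ rationalizes to $x_k(c)$. Then $\xi$ is orientable, and the rational Euler class is*
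$$\alpha c\cdot[B]\times u^i\in H^n(B\times|\mathcal C_k|;\mathbb Q),$$
*where $[B]$ generates $H^b(B;\mathbb Z)$.*

*Proof.* We map $M\otimes\mathbb Q$ to a small explicit complex, compatibly with the augmentation.

*Step 1: passage to the rational family.* Write $M_{\mathbb Q}(P,X)$ for the construction of §3 with $H\mathbb Q\wedge G_\Gamma$ in place of $\Sigma^\infty G_\Gamma$. Let $H_\sigma$ be the simplicial vector space of closed $(n-1)$-forms in $R_\sigma\otimes\Omega(\Delta^\bullet)$. This is a homotopically constant family of pointed spaces $K(\mathbb Q,n-1)$. Since $d$ and $D$ kill the $\omega_{aa'}$, these elements define strict operad maps $P_\sigma^\varepsilon\to K_{H_\sigma}$.

We now have two maps of families
$$P\to P^\varepsilon\to K_H,\qquad P\to K_{S^{n-1}}\to K_H.$$
By (3), they are classified by elements of $H^{n-1}(B\times S^{n-1};\mathbb Q)$. These elements agree on the fibre, so they agree because $b<n-1$. We obtain maps of local systems
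$$M\otimes\mathbb Q\to M_{\mathbb Q}(P,H)\xleftarrow{\ \simeq\ }M_{\mathbb Q}(P^\varepsilon,H),$$
natural in $\Gamma$.

The last term is contravariant in the operad and covariant in $H$. We therefore compute it on the poset of pairs of simplices $\tau\subset\sigma$, whose nerve is a subdivision of $B$, using $P^\varepsilon_\sigma$ and $H_\tau$.

*Step 2: integration.* Let $y_e$, for $e\in\Gamma$, be graded commuting symbols of homological degree $n-1$. Let $G^{alg}(\lambda)$ be the free $R_\tau$-module on the monomials $y_S$ with $\mathrm{cut}(\lambda)\subset S\subset\Gamma$.

This is a presheaf on the dg category $\Pi_{\mathcal G_\sigma}(I_\Gamma)$, formed using only identities in arity one. A morphism $\lambda\to\lambda'$ acts on $y_S$ by evaluating the $\omega$'s in
$$\Big(\prod_{e\in\mathrm{cut}(\lambda)\setminus S}\omega_e\,y_e\Big)\,y_S.$$

Integration over simplices gives a quasi-isomorphism of dg operads $C_*(P_\sigma^\varepsilon;\mathbb Q)\to\mathcal G_\sigma$. It also gives a map
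$$\widetilde C_*(G_\Gamma;\mathbb Q)\to G^{alg},\qquad (h_e)_{e\in S}\mapsto\int\prod_{e\in S}h_ey_e.$$
These are chain maps by Stokes' theorem. They respect compositions and actions by Fubini's theorem and the shuffle triangulation. So $M_{\mathbb Q}(P^\varepsilon,H)$ maps naturally, in the derived category, to the cobar complex (2) formed with $\mathcal G_\sigma$ and $G^{alg}$.

*Step 3: evaluation on $\mu$.* Put $\mu_{\lambda\lambda'}=\mu_J$ if $\lambda'$ arises from $\lambda$ by merging a single set $J$ of blocks, and put $\mu_{\lambda\lambda'}=0$ otherwise. Merges of disjoint sets anticommute. So (G3) says that these elements satisfy the Maurer–Cartan equation. Hence
$$\Phi=\bigoplus_\lambda V\otimes G^{alg}(\lambda)\otimes(V^{-1})^{\otimes\lambda}$$
is a complex with differential $d+\mu$. Evaluation of cobar cochains on the elements $[\mu|\cdots|\mu]$ is a natural chain map to $\Phi$. It is the identity on the component $\lambda=\top$.

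The complex $\Phi$ has an $R_\tau$-basis of pairs $(S,\lambda)$ with $\lambda\ge\lambda_S$. Here $\lambda_S$ is the partition into the components left after deleting the edges in $S$. The pairs with $\lambda\neq\lambda_S$ span a subcomplex. Indeed, $\mu$ vanishes on disconnected graphs without internal vertices. So if $(S',\lambda_{S'})$ occurs in the differential of $(S,\lambda)$, then each block of $\lambda$ is connected by edges outside $S$, and $\lambda=\lambda_S$.

Let $\Psi$ be the quotient by this subcomplex. It has one basis element for each $S\subset\Gamma$. Write $1$ for the element with $S=\varnothing$.

*Step 4: the differential of $\Psi$.* For $S\ne\varnothing$, pair each $e\in S$ with the block preceding it. Let $t_e$ be the product of $y_e$ with the generator of $V^{-1}$ for that block. It has degree $-1$.

Cutting an arc into subarcs produces a path graph, so only $m_0$ contributes to the differential of $\prod_{s\in S}t_s$. Cutting the arc preceding $s$ at an edge $e$ replaces $t_s$ by $t_et_s$, up to a fixed sign. By the Koszul rule, the total operation is multiplication by $\pm\sum_et_e$. This is the coboundary of $\Delta^\Gamma$, up to sign.

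For $S=\varnothing$, cutting at a set $S'$ produces a polygon with $|S'|$ edges. So only $\varepsilon\gamma$ contributes, and only for $|S'|=\ell$. The coefficient is the same nonzero constant $\alpha_0$ for every such $S'$ listed in cyclic order. Therefore, naturally in $\tau$ and $\Gamma$,
$$\Psi=R_\tau\cdot1\ \oplus\ R_\tau\otimes C^*(\Delta^\Gamma;\mathbb Q)[n-1],\qquad d(1)=\alpha_0\,\varepsilon\otimes z.$$

We have constructed a map $M\otimes\mathbb Q\to\Psi$ over $\mathbb Q\simeq R_\tau$. It is an equivalence at the $1$-gon. Both sides are locally constant and $|\mathcal C_k|$ is connected, so it is an equivalence everywhere. Thus $\xi$ is orientable, and its rational Euler class is $\pm\alpha_0[\varepsilon]\times[z]$. Lemma 3.1 finishes the proof. ∎

## 5. Divisibility, and proofs of Theorems A and C

Keep $\ell$, $i$ and $b$ as in §4. Define a decreasing sequence of subgroups of $\mathbb Q$ by
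$$\Lambda_k=\{c\in\mathbb Q: x_k(c)\text{ lies in the image of }\pi_bY_k\}.$$

**Theorem 5.1.** *For every positive integer $h$, we have $\Lambda_k\subset h\mathbb Z$ for all large $k$.*

*Proof.* Let $SG(n)$ be the monoid of degree one self-maps of $S^{n-1}$. Since $b\le n-2$, the group $\pi_bBSG(n)$ is finite, say of order $w$. If $c\in\Lambda_k$, then $x_k(wc)$ is the rationalization of a framed family over $B=S^b$. Put $a=\alpha w$. By Proposition 4.1, the rational Euler class of this family is $ac\,[B]\times u^i$.

Fix a prime $p$ and an integer $t\ge i$. We have $BS^1\simeq\operatorname{colim}_k|\mathcal C_k|$. By compactness, for large $k$ the map $\mathbb{CP}^t\to BS^1$ factors through $|\mathcal C_k|$. After enlarging $k$, the two composites
$$S^{2t+1}/C_m\to\mathbb{CP}^t\to|\mathcal C_k|,\qquad S^{2t+1}/C_m\to BC_m\to|\mathcal C_k|$$
are homotopic for $m=p,p^2,\dots,p^t$.

Pull $\xi$ back to $B\times\mathbb{CP}^t$. Its Euler class is integral, so $ac\in\mathbb Z$. The homology of $B\times\mathbb{CP}^t$ is torsion free. So the Atiyah–Hirzebruch spectral sequence collapses, and $\xi$ has a $K$-theory orientation.

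The Chern character of the resulting class $\mathrm{eu}_K\in K^n(B\times\mathbb{CP}^t)$ is the rational Euler class times a class of the form $1+\text{higher terms}$. Since $b\equiv n\pmod2$, it follows that
$$\mathrm{eu}_K=\beta\cdot(q-1)^ig(q),\qquad g\in\mathbb Z[q],\quad g(1)=ac,$$
where $\beta$ is a generator of $\widetilde K^n(S^b)$.

Recall that
$$K^0(S^{2t+1}/C_m)=\mathbb Z[q]/\big(q^m-1,\ (q-1)^{t+1}\big).$$
Let $m=p^s$ with $1\le s\le t$, and let $\zeta$ be a primitive $m$-th root of unity. Lemma 3.3 gives
$$(\zeta^{m/p}-1)^{N(n,m)}(\zeta-1)^i\,g(\zeta)\equiv0\pmod{(\zeta-1)^{t+1}}\tag{4}$$
in $\mathbb Z[\zeta]$. The factor in front of $g(\zeta)$ is nonzero, and it is independent of $t$, of $k$ and of the family.

Suppose there is an $r$ such that $a\Lambda_k\not\subset p^r\mathbb Z$ for every $k$. Then for every $t\ge i$ we obtain a polynomial $g_t$ satisfying (4), with $p^r\nmid g_t(1)$. By compactness, a subsequence converges coefficientwise to some $g_\infty\in\mathbb Z_p[[q-1]]$, and $g_\infty(1)\ne0$.

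By (4), $g_\infty$ vanishes at every nontrivial $p$-power root of unity. But by Weierstrass preparation, a nonzero element of $\mathbb Z_p[[q-1]]$ has only finitely many zeros in the disc $|q-1|_p<1$. This is a contradiction.

So for every prime power $p^r$, eventually $a\Lambda_k\subset p^r\mathbb Z$. As $a$ is a fixed nonzero rational number, the theorem follows. ∎

In particular, no nonzero multiple of the loop class $x(1)$ comes from $B\mathrm{SAut}(E_n)$.

**Proof of Theorem C.** By Proposition 2.1, the homotopy groups of $Y_k^{\mathbb Q}$ are uniquely divisible nilpotent groups of finite rank. Towers of such groups satisfy the Mittag-Leffler condition. Put $b=j+1$. Then $\pi_bY^{\mathbb Q}=\lim_k\pi_bY_k^{\mathbb Q}$, and the stable image at each stage is the image of this limit. Also, the kernel of $\pi_bY_k\to\pi_bY_k^{\mathbb Q}$ is finite.

If $n+j\not\equiv3\pmod4$, the limit vanishes by (1). So $\pi_bY_{k'}\to\pi_bY_k$ has finite image for $k'\gg k$. The tower is then Mittag-Leffler, and its $\lim^1$ is trivial.

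If $n+j\equiv3\pmod4$, then $\ell=n-j$ satisfies the assumptions of §4. By Theorem 5.1, $x_k$ is nonzero, hence injective, for large $k$. By (1), $x\colon\mathbb Q\to\pi_bY^{\mathbb Q}$ is therefore an isomorphism.

Let $N_k\subset\pi_bY_k$ be the preimage of $x_k(\mathbb Q)$. The inclusion of towers $(N_k)\subset(\pi_bY_k)$ is a pro-isomorphism, and $N_k\to\Lambda_k$ is surjective with finite kernel. Both maps induce bijections on $\lim^1$, even when $b=1$ and the groups may be nonabelian. To see this, use $\lim^1N_k=\pi_0\operatorname{holim}BN_k$. Interleaved towers have the same homotopy limit. The fibres of $\operatorname{holim}BN_k\to\operatorname{holim}B\Lambda_k$ are limits of towers of classifying spaces of finite groups, so they are nonempty and connected.

By Proposition 2.1, each $\Lambda_k$ contains $h\mathbb Z$ for some $h\geq1$. With Theorem 5.1, this shows that $(\Lambda_k)$ is pro-isomorphic to $(h!\,\mathbb Z)_h$. The exact sequences $0\to h!\,\mathbb Z\to\mathbb Z\to\mathbb Z/h!\to0$ give $\lim^1h!\,\mathbb Z=\widehat{\mathbb Z}/\mathbb Z$. ∎

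**Proof of Theorem A.** A reflection is an automorphism of $E_n$ of degree $-1$ on $E_n(2)$. So $Y_k$ is the space of truncated operads $P\simeq(E_n)_{\le k}$ equipped with an orientation of $P(2)$. By (I1), oriented operads with the truncations of $E_n$ are classified by
$$\pi_0\operatorname{holim}_kY_k=\lim{}^1_k\,\pi_1Y_k.$$
Apply Theorem C with $j=0$. Reversing the orientation acts on the tower by conjugation with the reflection. By (I3), this is multiplication by $-1$ on $\Lambda_k$, and hence on $\widehat{\mathbb Z}/\mathbb Z$. ∎

## 6. Tensor products

The Boardman–Vogt tensor product satisfies $\mathrm{Alg}_{P\otimes Q}(\mathcal V)\simeq\mathrm{Alg}_P(\mathrm{Alg}_Q(\mathcal V))$. For reduced $P$ and $Q$, it is unital with one colour, and $E_0\otimes Q\simeq Q$ [HA, §§2.2.5, 2.3.1, 3.2.4].

**Lemma 6.1.** *Let $P\to P'$ be a map of reduced operads that is an equivalence in arities at most $k$, where $k\ge1$. For reduced $Q$, the map $P\otimes Q\to P'\otimes Q$ is also an equivalence in arities at most $k$.*

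Taking $k=1$ and the map $E_0\to P$ shows in particular that $P\otimes Q$ is reduced.

*Proof.* Let $\mathcal V$ be the $\infty$-category of families of spaces $(X_S)$ indexed by the subsets $S\subset\{1,\dots,k\}$, with tensor product
$$(X\otimes X')_S=\coprod_{S=T\sqcup T'}X_T\times X'_{T'}.$$
Call $X$ *connected* if $X_\varnothing\simeq *$. In that case $X=\mathbf 1\sqcup\bar X$ with $\bar X_\varnothing=\varnothing$. Let $\mathcal Z$ be the symmetric monoidal $\infty$-category of connected $Q$-algebras in $\mathcal V$. Its unit is initial, so it is a unital operad.

Take $X_1,\dots,X_r\in\mathcal Z$ with $r>k$, and consider the cube
$$T\longmapsto\bigotimes_{a\in T}X_a=\coprod_{U\subset T}\ \bigotimes_{a\in U}\bar X_a,\qquad T\subset\{1,\dots,r\}.$$
The summand with $U=\{1,\dots,r\}$ is empty. Every other summand is constant in some direction of the cube. So the cube is a colimit diagram in $\mathcal V$.

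Replacing each $X_a$ by $X_a^{\otimes s}$ shows that every tensor power of the cube is also a colimit diagram. Hence all iterates of the free $Q$-algebra monad preserve this colimit. By the bar resolution, the cube is a colimit diagram in $\mathcal Z$.

By (I1), $\mathcal Z$ lies in the image of $R_k$. So does each $\mathrm{Fun}(\Delta^s,\mathcal Z)$, with the pointwise tensor product. It follows that $\mathrm{Alg}_{P'}(\mathcal Z)\to\mathrm{Alg}_P(\mathcal Z)$ is an equivalence. That is, restriction identifies the connected $P'\otimes Q$-algebras in $\mathcal V$ with the connected $P\otimes Q$-algebras.

Let $X$ be a point at each singleton and empty elsewhere. The free algebras on $X$ over the two operads are connected, so the canonical map between them is an equivalence. Its value at $S$ is $(P\otimes Q)(S)\to(P'\otimes Q)(S)$. ∎

**Proof of Theorem B.** For $n\not\equiv3\pmod4$, this follows from Theorem A and additivity. Let $n\equiv3\pmod4$. For every $k$ there is a zigzag
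$$P\leftarrow L_kP_{\le k}\simeq L_k(E_n)_{\le k}\to E_n$$
of maps that are equivalences in arities at most $k$, and similarly for $P'$. By Lemma 6.1 and additivity, $P\otimes E_1$ has the truncations of $E_{n+1}$, and $P\otimes P'$ has the truncations of $E_{2n}$.

Neither $n+1$ nor $2n$ is congruent to $3$ modulo $4$. So Theorem A gives $P\otimes E_1\simeq E_{n+1}$ and $P\otimes P'\simeq E_{2n}$. For $n=3$, Theorem A supplies $2^{\aleph_0}$ inequivalent choices of $P$. ∎
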